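\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tri}{\triangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the decomposition theorem\\
for homotopy algebras associated with open strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kajiura's decomposition theorem for
$A_\infty$-algebras and cyclic $A_\infty$-algebras, and of the resulting
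equivalence of classical open string field theories on a fixed conformal
background. Conjugation by one explicit change of coordinates joins a given
algebra to its decomposed form by a polynomial path. Integrating along this
path gives an isomorphism, which preserves the inner product in the cyclic
case. The minimal summand comes out as the sum over tree Feynman graphs, so
neither homotopy transfer nor the uniqueness of minimal models is needed.
The argument also applies to $L_\infty$-algebras.
\end{abstract}

\tableofcontents

\section{Introduction and Summary}

This paper gives a new proof of the main results of Kajiura's paper
\cite{Ka}. Subsection \ref{ssec:known} recalls the results and the known
proofs. Subsection \ref{ssec:idea} explains our argument and its sources, and
subsection \ref{ssec:plan} describes the contents. The later sections are
self-contained.

\subsection{The decomposition theorem and classical open string field theory}
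\label{ssec:known}

Every $A_\infty$-algebra is quasi-isomorphic to a minimal one \cite{Kad},
whose operations can be written as sums over trees \cite{Mer,KoSo}. The
\emph{decomposition theorem} says more: the algebra is \emph{isomorphic} to
the direct sum of a minimal algebra and a linear contractible one. It was
stated for $L_\infty$-algebras by Kontsevich \cite{Ko}, and proved for
$A_\infty$-algebras by Kajiura \cite{Ka} and Lef\`evre-Hasegawa \cite{LH}.
Kajiura also proved it for cyclic $A_\infty$-algebras. A classical open
string field theory is such an algebra, and its tree sums are its scattering
amplitudes. He concluded that any two of these theories on one conformal
background are related by a cyclic $A_\infty$-isomorphism.

The proof in \cite{Ka} has three parts. First, the unwanted operations are
removed one arity at a time. This uses the cohomology of the differential on
multilinear maps and, in the cyclic case, Hamiltonian transformations of a
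formal noncommutative supermanifold. Second, the tree sums are shown to form a
cyclic minimal model. Third, a uniqueness theorem identifies this model with
the summand found in the first part.

Other approaches have appeared since. Dotsenko, Shadrin and Vallette
\cite{DSV} obtain homotopy transfer from two explicit gauge transformations,
in the absence of an inner product. With an inner product, Chuang and Lazarev
\cite{CL1,CL2} use resolutions of operads to construct a homotopy from an
algebra to its tree model; an isomorphism then results from the comparison of
homotopy with gauge equivalence. Quantum versions are obtained by graph
expansions in \cite{MS} and by Batalin--Vilkovisky (BV) integrals in
\cite{BM}.

\subsection{A polynomial path to the minimal model}
\label{ssec:idea}

Write an $A_\infty$-structure as $Q+\mu$, where $Q$ is the differential. Let
$h$ be a propagator and $P$ the projection onto physical states, so that
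$Qh+hQ=\1-P$. Our proof studies the change of coordinates
\[
 \Phi\ \longmapsto\
 \bigl(P+s^{-1}(\1-P)\bigr)\bigl(\Phi+(1-s^2)\,h\mu(\Phi)\bigr).
\]
It is the identity at $s=1$ and singular at $s=0$. The transformed structure
$\m_s$, however, is polynomial in $s$, and $\m_0$ is decomposed. We subtract a
symmetry of $\m_s$ from the generator of these coordinate changes. This one
subtraction removes the pole at $s=0$ and also makes the generator cyclic.
Integration from $0$ to $1$ finishes the proof.

Several ingredients are known. The map $\Phi\mapsto\Phi+h\mu(\Phi)$ is the
Kuranishi map, which also appears in \cite[\S5.4]{Ka}, and integrating a
time-dependent generator is Moser's method \cite{Mo}. Viewing the minimal
model as the end of a path of homotopy transfers is an idea of \cite{CL1}. In
physics such a path is a renormalization group flow \cite{Co,JPZ}, or the
addition of stubs of length $-\log s$ to the vertices \cite{SS1,EF}; the
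infinitesimal field redefinitions go back to \cite{HZ}. The closest formulas
are those of Schnabl and Stettinger \cite{SS1,SS2}. For Witten's theory with
stubs of finite length, they derive a cyclic generator geometrically and take
its path-ordered exponential. Our generators $X_s$ and $\xi_s$ are the
analogues of two members of the family \cite[eq.~(2.41)]{SS2}, with $h$ and
$\1-P$ in place of $b_0$ and $L_0$.

What we add is a direct derivation from the closed formula above, valid for
every $A_\infty$-algebra and up to the endpoint $s=0$. The $A_\infty$-relations
for $\m_s$ hold because it is a conjugate of $\m$. The flow equation is one
differentiation, and cyclicity follows from one identity. These computations
replace all three parts of the original proof, and they use no operads, BV
integrals or dual coordinates. They also give an explicit cyclic isomorphism
from the decomposed tree model, which was left open in \cite[\S5.5]{Ka}.

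\subsection{Plan of this paper}
\label{ssec:plan}

Section \ref{sec:alg} fixes conventions and the linear algebra of
propagators. Section \ref{sec:dec} contains the argument just described. It
proves the decomposition theorem for $A_\infty$-algebras (Theorem
\ref{thm:dec}) and for cyclic $A_\infty$-algebras (Theorem \ref{thm:cyc}).
Section \ref{sec:sft} deduces the equivalence of classical open string field
theories (Theorem \ref{thm:sft}).

Vector spaces may be infinite dimensional. As in \cite[\S5.2]{Ka}, the cyclic
case starts from a propagator compatible with the inner product. One exists
whenever the graded pieces are finite dimensional (Lemma \ref{lem:split}),
and in string field theory it is supplied by the gauge fixing. In infinite
dimensions this hypothesis cannot simply be dropped (Remark \ref{rem:inf}).

\section{$A_\infty$-algebras}
\label{sec:alg}

We work over $\C$, although any field of characteristic zero would do.
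Degrees are those of \cite{Ka}, so that every operation $m_k$ has degree one.
Tensor products of maps obey the Koszul sign rule, and $[\ ,\ ]$ is the graded
commutator.

\subsection{Coalgebras, coderivations, and cohomomorphisms}
\label{ssec:coalg}

For a $\Z$-graded vector space $\cH$, let
$C(\cH)=\bigoplus_{n\ge1}\cH^{\otimes n}$ with the deconcatenation coproduct
$\tri$, and let $\pr:C(\cH)\to\cH$ be the projection. An operator on $\cH$ is
also regarded as a map $C(\cH)\to\cH$, by composing it with $\pr$. A
homogeneous map $a:C(\cH)\to\cH$ is the projection of a unique coderivation
$\hat a$. A degree zero map $f:C(\cH)\to\cH$ is the projection of a unique
cohomomorphism $\bar f$. Explicitly,
\[
 \hat a=\sum_{i,j\ge0}\1^{\otimes i}\otimes a\otimes\1^{\otimes j},
 \qquad \bar f=\sum_{k\ge1}f^{\otimes k}.
\]
Since $\bar f$ is triangular with respect to word length, it is invertible
when its linear part $f|_\cH$ is. Commutators of coderivations are
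coderivations, and so are their conjugates by invertible cohomomorphisms.

A family of maps on $C(\cH)$ is called \emph{polynomial} in $s$ if its
restriction to each $\cH^{\otimes n}$ is, and similarly for Laurent
polynomials. Derivatives, written with a dot, and integrals are taken
coefficientwise. If $\cG_s$ is a family of invertible cohomomorphisms,
differentiating $\tri\cG_s=(\cG_s\otimes\cG_s)\tri$ shows that
$\dot\cG_s\cG_s^{-1}$ is a coderivation.

Conversely, let $\zeta_s$ be a polynomial family of degree zero coderivations
that lower word length. The equation $\dot\cU_s=-\zeta_s\cU_s$, $\cU_0=\1$,
has the polynomial solution
\begin{equation}\label{eq:exp}
 \cU_s=\1+\sum_{k\ge1}(-1)^k\int_{s\ge t_1\ge\dots\ge t_k\ge0}
 \zeta_{t_1}\cdots\zeta_{t_k}\,dt_1\cdots dt_k ,
\end{equation}
a finite sum on each $\cH^{\otimes n}$. Its linear part is the identity. It is
a cohomomorphism, because $\tri\cU_s$ and $(\cU_s\otimes\cU_s)\tri$ both solve
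$\dot Y=-(\zeta_s\otimes\1+\1\otimes\zeta_s)Y$ with $Y_0=\tri$.

\subsection{Cyclic $A_\infty$-structures}

\begin{defn}[$A_\infty$-algebra]
An \emph{$A_\infty$-structure} on $\cH$ is a degree one coderivation $\m$ of
$C(\cH)$ with $\m^2=0$. We write
\[
 \pr\,\m=Q+\mu,\qquad Q=m_1,\qquad \mu=m_2+m_3+\cdots,
\]
where $m_k:\cH^{\otimes k}\to\cH$. The algebra is \emph{minimal} if $Q=0$,
and \emph{linear contractible} if $\mu=0$ and $Q$ has no cohomology. An
\emph{$A_\infty$-isomorphism} $(\cH,\m)\to(\cH',\m')$ is an invertible
cohomomorphism $\cF$ with $\cF\m=\m'\cF$.
\end{defn}

\begin{defn}[Cyclicity]
Let $\omega$ be a nondegenerate skew-symmetric bilinear form of degree $-1$ on
$\cH$. Define $\Omega:C(\cH)\to\C$ to be $\omega$ on $\cH^{\otimes2}$ and zero
on the other summands. A coderivation $\hat a$ is \emph{cyclic} if
$\Omega\hat a=0$. A cohomomorphism $\cF:C(\cH)\to C(\cH')$ is \emph{cyclic} if
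$\Omega'\cF=\Omega$. A \emph{cyclic $A_\infty$-algebra} is a triple
$(\cH,\omega,\m)$ with $\m$ a cyclic $A_\infty$-structure.
\end{defn}

In components these conditions read
\[
 \omega(m_k\otimes\1+\1\otimes m_k)=0,\qquad
 \sum_{k+l=n}\omega'(f_k\otimes f_l)=\delta_{n,2}\,\omega ,
\]
which are the conditions of \cite[\S2.3]{Ka}.

The \emph{adjoint} of an operator $a$ on $\cH$, when it exists, is defined by
$\omega(a^*\otimes\1)=\omega(\1\otimes a)$. We have $a^{**}=a$ and
$(ab)^*=(-1)^{|a||b|}b^*a^*$. In a cyclic $A_\infty$-algebra, $Q^*=-Q$.

\subsection{Hodge--Kodaira decompositions}

\begin{defn}[Propagator]\label{defn:prop}
A \emph{propagator} for $(\cH,Q)$ is an operator $h$ of degree $-1$ such that
$D:=Qh+hQ$ and $P:=\1-D$ satisfy
\[
 P^2=P,\qquad QP=0,\qquad Ph=hP=0 .
\]
It is \emph{compatible} with $\omega$ if $h^*=h$. We put $\cH^p=P\cH$ and
$\cH^c=D\cH$.
\end{defn}

The operator $h$ is called $Q^+$ in \cite{Ka}. Since $Q$ commutes with $D$,
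the complex $\cH$ is the direct sum of $\cH^p$, which represents the
cohomology, and the acyclic complex $\cH^c$. If $Q^*=-Q$ and $h^*=h$, then
$P^*=P$, so the sum is orthogonal and $\omega$ is nondegenerate on both
summands.

Every complex of vector spaces has an operator $k$ of degree $-1$ with
$QkQ=Q$: choose a right inverse of $Q$ on its image and extend it linearly.

\begin{lem}\label{lem:split}
Every complex has a propagator. If $Q^*=-Q$, a compatible propagator exists if
and only if some such $k$ has an adjoint. In particular, it exists when each
graded piece of $\cH$ is finite dimensional, and for orthogonal direct sums of
such complexes.
\end{lem}

\begin{proof}
Put $k'=k-\frac12(Qk^2+k^2Q)$ and $D=Qk'+k'Q=Qk+kQ-Qk^2Q$. From $QkQ=Q$ we get
$QD=DQ=Q$ and $D^2=D$, so $h=Dk'D$ is a propagator. If $k^*$ exists, then
$Qk^*Q=Q$, and we may replace $k$ by $\frac12(k+k^*)$. Then $k'$, $D$ and $h$
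are self-adjoint. Conversely, any propagator satisfies $QhQ=Q$.
\end{proof}

\begin{rem}[Infinite dimensions]\label{rem:inf}
Let $\cH=\cH^0\oplus\cH^1$, where $\cH^0$ consists of the eventually zero
sequences and $\cH^1$ of the eventually constant ones. Let $Q:\cH^0\to\cH^1$
be the inclusion, let $\mu=0$, and let $\omega(x,y)=\sum_ix_iy_i$ for
$x\in\cH^0$, $y\in\cH^1$. This is a cyclic $A_\infty$-algebra. Its cohomology
is one dimensional and so carries no nondegenerate odd form. It therefore has
no cyclic decomposition.
\end{rem}

\section{The decomposition theorem}
\label{sec:dec}

Fix an $A_\infty$-algebra $(\cH,\m)$ and a propagator $h$. We construct the
path $\m_s$ in subsection \ref{ssec:path}, integrate it in subsection
\ref{ssec:dec}, and treat cyclicity in subsection \ref{ssec:cyc}.

\subsection{A family of $A_\infty$-structures}
\label{ssec:path}

Put $T_s=P+sD$. For $s\ne0$ define
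\begin{equation}\label{eq:g}
 g_s=T_s^{-1}\bigl(\pr+(1-s^2)h\mu\bigr),\qquad
 \cG_s=\bar g_s,\qquad \cF_s=\cG_s^{-1},\qquad
 \m_s=\cG_s\,\m\,\cF_s .
\end{equation}
Each $\m_s$ is an $A_\infty$-structure. At $s=1$ we have $\cG_s=\1$ and
$\m_s=\m$. Write $f_s=\pr\,\cF_s$ and $\mu_s=T_s\,\mu\,\cF_s$.

\begin{lem}\label{lem:key}
For $s\neq0$,
\begin{align}
 f_s&=T_s-(1-s^2)\,h\mu\,\cF_s, \label{eq:f}\\
 \pr\,\m_s&=Q+\mu_s, \label{eq:m}\\
 s\dot\cG_s&=-X_s\cG_s,\qquad\text{where }
 X_s:=\hat D+2\,\widehat{h\mu_s}. \label{eq:X}
\end{align}
\end{lem}

\begin{proof}
Eq.~\eqref{eq:f} is the identity $g_s\cF_s=\pr$, multiplied by $T_s$.

The relation $\pr\,\m^2=0$ says that $\mu\m=-Q\mu$. Using $hQ=D-Qh$ and
$\1-(1-s^2)D=T_s^2$, we obtain
\[
 g_s\m=T_s^{-1}\bigl(Q+\mu-(1-s^2)hQ\mu\bigr)=Qg_s+T_s\mu .
\]
Composing with $\cF_s$ gives eq.~\eqref{eq:m}.

Finally, $s\frac{d}{ds}T_s^{-1}=-DT_s^{-1}$ and $s^2T_s^{-1}h=sh=hT_s$, so
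\[
 s\dot g_s=-Dg_s-2hT_s\mu .
\]
Composing with $\cF_s$ shows that the coderivations $s\dot\cG_s\cF_s$ and
$-X_s$ have the same projection. This is eq.~\eqref{eq:X}.
\end{proof}

Since $\mu$ has at least two inputs, eq.~\eqref{eq:f} expresses each component
of $f_s$ through those of lower arity. Iterating it writes $\mu_s$ as the sum
over rooted planar trees with
\begin{equation}\label{eq:trees}
\begin{gathered}
 m_k\ \text{at each vertex with $k\ge2$ inputs},\\
 -(1-s^2)h\ \text{on each internal edge},\qquad
 T_s\ \text{on the leaves and the root}.
\end{gathered}
\end{equation}
Thus $\cF_s$, $\mu_s$ and $\m_s$ are polynomial in $s$. They extend to $s=0$,
and $\m_0^2=0$. At $s=0$ the leaves and the root carry $P$, so
\begin{equation}\label{eq:zero}
 \mu_0=P\,\mu_0\,\bar P .
\end{equation}
Hence \emph{$(\cH,\m_0)$ is the direct sum of the minimal algebra
$(\cH^p,\mu_0)$ and the linear contractible algebra $(\cH^c,Q)$}. Here and
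below, the subscripts on $\m_s$ and $\mu_s$ denote values of $s$.

\subsection{The decomposition theorem for $A_\infty$-algebras}
\label{ssec:dec}

\begin{thm}[Decomposition theorem]\label{thm:dec}
There is an $A_\infty$-isomorphism $\cU:(\cH,\m_0)\to(\cH,\m)$ whose linear
part is the identity. Thus every $A_\infty$-algebra is isomorphic to the
direct sum of a minimal algebra, given by the tree sums $\mu_0$, and a linear
contractible algebra.
\end{thm}

\begin{proof}
Consider the degree zero coderivation
\[
 \xi_s=X_s-[\m_s,\hat h].
\]
Eq.~\eqref{eq:X} gives $s\dot\m_s=[\m_s,X_s]$. Since $\m_s^2=0$, the
coderivation $[\m_s,\hat h]$ commutes with $\m_s$. Therefore
\begin{equation}\label{eq:flow}
 s\dot\m_s=[\m_s,\xi_s].
\end{equation}
By eq.~\eqref{eq:m}, the projection of $[\m_s,\hat h]$ is
$D+h\mu_s+\mu_s\hat h$. Hence
\[
 \pr\,\xi_s=h\mu_s-\mu_s\hat h .
\]
This is polynomial in $s$ and has no linear part. It vanishes at $s=0$, by
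eq.~\eqref{eq:zero} and $hP=Ph=0$. So $\zeta_s=\xi_s/s$ is polynomial and
lowers word length, and eq.~\eqref{eq:exp} defines cohomomorphisms $\cU_s$. By
eq.~\eqref{eq:flow},
\[
 \frac{d}{ds}\bigl(\cU_s^{-1}\m_s\,\cU_s\bigr)
 =\cU_s^{-1}\bigl(\dot\m_s-[\m_s,\zeta_s]\bigr)\cU_s=0 .
\]
Comparing $s=0$ with $s=1$, we see that $\cU:=\cU_1$ satisfies
$\cU\m_0=\m\,\cU$.
\end{proof}

\subsection{The decomposition theorem for cyclic $A_\infty$-algebras}
\label{ssec:cyc}

\begin{thm}[Cyclic decomposition theorem]\label{thm:cyc}
Suppose that $(\cH,\omega,\m)$ is a cyclic $A_\infty$-algebra and that $h$ is
compatible with $\omega$. Then $\m_0$ and the isomorphism $\cU$ constructed
above are cyclic. Thus $(\cH,\omega,\m)$ is cyclic $A_\infty$-isomorphic to
the orthogonal direct sum of the minimal cyclic algebra $(\cH^p,\omega,\mu_0)$
and the linear contractible cyclic algebra $(\cH^c,\omega,Q)$.
\end{thm}

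\begin{proof}
On $\cH^{\otimes2}$ we have
$\Omega\hat h=2\omega(h\otimes\1)=2\omega(\1\otimes h)$. So for any
$a:C(\cH)\to\cH$,
\begin{equation}\label{eq:ha}
 \Omega\,\hat h\,\hat a=2\omega(ha\otimes\1+\1\otimes ha)
 =2\,\Omega\,\widehat{ha}.
\end{equation}
Also $\Omega\hat D=\Omega\hat h\hat Q$, because $\hat D=[\hat Q,\hat h]$ and
$\Omega\hat Q=0$. Adding this to eq.~\eqref{eq:ha} for $a=\mu_s$ gives
\begin{equation}\label{eq:OX}
 \Omega X_s=\Omega\,\hat h\,\m_s .
\end{equation}
It follows that
\[
 s\frac{d}{ds}\bigl(\Omega\,\cG_s\m\bigr)
 =-\Omega\,\hat h\,\m_s\cG_s\m=-\Omega\,\hat h\,\cG_s\m^2=0 .
\]
At $s=1$ we have $\Omega\cG_s\m=\Omega\m=0$. Hence
$\Omega\m_s=\Omega\cG_s\m\cF_s=0$ for all $s\ne0$, and also for $s=0$ since
$\m_s$ is polynomial. Now eq.~\eqref{eq:OX} gives
\[
 \Omega\xi_s=\Omega X_s-\Omega\hat h\m_s-\Omega\m_s\hat h=0 .
\]
So $\Omega\,\cU_s$ is constant, and $\Omega\,\cU=\Omega$.
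\end{proof}

\begin{rem}[Side conditions]
We never used $h^2=0$. The conditions $Ph=hP=0$ can also be dropped. Keep $h$
in eq.~\eqref{eq:g}, and replace it by
\[
 h_s=s^2T_s^{-1}hT_s^{-1}=(sP+D)\,h\,(sP+D)
\]
in $X_s$, in $\xi_s$ and in the two proofs. They go through because
$s^2T_s^{-1}h=h_sT_s$, $[Q,h_s]=D$ and $Ph_0=h_0P=0$, and because $h_s$ is
self-adjoint when $h$ is.
\end{rem}

\begin{rem}[$L_\infty$-algebras]\label{rem:L}
Lemma \ref{lem:key} and Theorem \ref{thm:dec} hold with the same proofs on the
symmetric coalgebra, with non-planar trees. For cyclicity $\Omega$ must be
redefined, since $\omega$ vanishes on symmetric tensors. Extend all
multilinear maps to $\cH^\sharp=\cH\oplus\epsilon_1\cH\oplus\epsilon_2\cH$,
where the $\epsilon_i$ are even and $\epsilon_i\epsilon_j=0$. This commutes
with our constructions. On the symmetric coalgebra of $\cH^\sharp$, put
$\Omega(\epsilon_1x\cdot\epsilon_2y)=\omega(x,y)$ and let $\Omega$ vanish on
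all other summands. Then $\Omega\hat a=0$ and $\Omega\cF=\Omega$ express that
$a$ and $\cF$ preserve the constant two-form $\omega$. The identity
$\Omega\hat h\hat a=2\Omega\widehat{ha}$ still holds, and so does the proof of
Theorem \ref{thm:cyc}.
\end{rem}

\section{Equivalence of classical open string field theories}
\label{sec:sft}

We first put the axioms of \cite[\S6.4]{Ka} in our notation, and then apply
Theorem \ref{thm:cyc}.

A conformal background determines the state space $\cH$, the BPZ inner product
$\omega$, the BRST operator $Q$, and the on-shell tree amplitudes of the open
string. The amplitudes are multilinear forms on the cohomology of $Q$. A
cyclic action
\[
 S(\Phi)=\sum_{k\ge1}\frac1{k+1}\,\omega\bigl(\Phi,m_k(\Phi,\dots,\Phi)\bigr),
 \qquad m_1=Q,
\]
satisfying the classical master equation is the same thing as a cyclic
$A_\infty$-structure $\m$ with differential $Q$.

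The axioms also require the action to be proper, so that it can be gauge
fixed. This means that, in suitable Darboux coordinates, $Q$ has a single
nonzero block, the gauge-fixed kinetic operator. The BV propagator is the
graded symmetric inverse of that block away from its kernel, so it is a
compatible propagator in the sense of Definition \ref{defn:prop}. Nonlinear
terms in the gauge condition are absorbed beforehand by a cyclic
$A_\infty$-isomorphism, which does not affect the statement below.

\begin{defn}[Tree amplitudes]
The \emph{on-shell tree amplitude} of $o_1,\dots,o_n\in\cH^p$, $n\ge3$, is the
sum over planar trees whose legs carry these states in cyclic order, with
vertices $\omega(\1\otimes m_k)$ and with $-h$ on the internal edges.
\end{defn}

One may equally sum over unlabelled planar trees $\Gamma$, with the symmetry
factor $1/|\mathrm{Aut}\,\Gamma|$, and over the $n$ rotations of the states.
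Indeed, $\mathrm{Aut}\,\Gamma$ permutes the legs freely, so each labelled tree
is counted once. Taking the leg of $o_1$ as the root gives exactly the trees
\eqref{eq:trees} at $s=0$. Up to an overall sign convention, the amplitude is
therefore
\begin{equation}\label{eq:amp}
 \cV_n(o_1,\dots,o_n)=\omega\bigl(o_1,\mu_0(o_2,\dots,o_n)\bigr).
\end{equation}

\begin{defn}[Classical open string field theory]
A \emph{classical open string field theory} on the given background is a
cyclic $A_\infty$-structure on $(\cH,\omega)$ with differential $Q$, together
with a compatible propagator, whose amplitudes $\cV_n$ are those of the open
string.
\end{defn}

\begin{thm}\label{thm:sft}
Let $\m$ and $\m'$ be cyclic $A_\infty$-structures on $(\cH,\omega)$ with the
same differential $Q$, and with compatible propagators $h$ and $h'$. If their
tree amplitudes agree on the cohomology of $Q$, then they are cyclic
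$A_\infty$-isomorphic. In particular, any two classical open string field
theories on one conformal background are cyclic $A_\infty$-isomorphic.
\end{thm}

\begin{proof}
Suppose first that $P=P'$, as is the case when both theories use the same
gauge. Since $\omega$ is nondegenerate on $\cH^p$, eqs.~\eqref{eq:zero} and
\eqref{eq:amp} show that the amplitudes determine $\mu_0$. Hence
$\m_0=\m_0'$, and by Theorem \ref{thm:cyc} the map $\cU'\cU^{-1}$ is the
required isomorphism.

In general we insert the standard intertwiner of two projections
\cite[I.4.6]{Kato}. Put $A=P'-P$. It maps $\cH$ into $\ker Q$, maps $\ker Q$
into $\operatorname{im}Q$, and kills $\operatorname{im}Q$, so $A^3=0$. Its
square commutes with $P$ and $P'$. The operator $W=P'P+D'D$ satisfies
$WP=P'W$ and $W^*W=WW^*=\1-A^2$. Hence
\[
 L=W\bigl(\1+\tfrac12A^2\bigr)
\]
is invertible, preserves $\omega$, commutes with $Q$, and satisfies $LP=P'L$.
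For $o\in\cH^p$, the state $Lo=P'o$ is cohomologous to $o$. The equality of
amplitudes thus gives $L\mu_0=\mu_0'\bar L$, and so $\bar L\m_0=\m_0'\bar L$.
The required isomorphism is $\cU'\bar L\,\cU^{-1}$.
\end{proof}

By Remark \ref{rem:L}, the same proof applies to cyclic $L_\infty$-algebras,
and hence to classical closed string field theories.

\end{document}
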